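\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The vertex-connectivity of cages of odd girth\\ and of bipartite cages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A $(k,g)$-cage is a $k$-regular graph of girth $g$ with as few vertices as possible. Fu, Huang and Rodger conjectured in 1997 that every $(k,g)$-cage is $k$-connected. Balbuena and Salas proved the lower bound $\lceil k/2\rceil$ for odd $g\ge7$, and the known general bounds for even $g$ have order $k^{1/3}$. We prove the conjecture for every $k\ge3$ and every odd $g\ge7$, and we also prove it for all bipartite cages. For the remaining cages of even girth we raise the lower bound to $\sqrt k/3$. The proof glues together two copies of the smaller side of a minimum cut. The number of edges that a cut vertex sends to this side limits the short cycles it can create, and the same number provides the freedom needed to destroy them.
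\end{abstract}

\section{Introduction}

We consider only finite graphs without loops or multiple edges. The distance in a graph $G$ is denoted by $\dist_G$, and the distance from a vertex to a set is its least distance to a member of the set. For $X\subseteq V(G)$, the graph $G[X]$ is induced by $X$, and $G-X=G[V(G)\setminus X]$. A \emph{vertex cut} is a set $S$ for which $G-S$ is disconnected. The \emph{vertex-connectivity} $\kappa(G)$ of a non-complete graph is the least size of a vertex cut, and $\kappa(K_n)=n-1$. The \emph{girth} of $G$ is the length of a shortest cycle. For $k,g\ge3$, let $f(k,g)$ be the least order of a $k$-regular graph of girth $g$; such graphs exist by Erd\H{o}s and Sachs~\cite{ES}. A \emph{$(k,g)$-cage} is a $k$-regular graph of girth $g$ and order $f(k,g)$.

Few cages are known explicitly (see the surveys~\cite{EJ,Wo}), so their structure has to be deduced from minimality alone. In 1997, Fu, Huang and Rodger~\cite{FHR} showed that all cages are $2$-connected and that cubic cages are $3$-connected, and they proposed the following.

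\begin{conj}[\cite{FHR}]\label{conj}
Every $(k,g)$-cage $G$ satisfies $\kappa(G)=k$.
\end{conj}

The corresponding statement for edges is a theorem: cages are $k$-edge-connected, by Wang, Xu and Wang~\cite{WXW} for odd girth and by Lin, Miller and Rodger~\cite{LMR} for even girth. Progress on Conjecture~\ref{conj} has been slower. It is trivial for $g\in\{3,4\}$, where the cages are $K_{k+1}$ and $K_{k,k}$. Daven and Rodger~\cite{DR} and Jiang and Mubayi~\cite{JM} proved that all cages are $3$-connected. Xu, Wang and Wang~\cite{XWW} settled the case $k=4$, and Marcote, Balbuena and Pelayo~\cite{MBP} settled the cases $g=6$ and $g=8$. For odd $g\ge7$, Lin, Miller and Balbuena~\cite{LMB} obtained a lower bound of order $\sqrt k$, which Balbuena and Salas~\cite{BS} improved to
\begin{equation}\label{eq:BS}
\kappa(G)\ge\lceil k/2\rceil .
\end{equation}
For even $g$, Lin, Balbuena, Marcote and Miller~\cite{LBMM} obtained a lower bound of order $k^{1/3}$, and Lu, Wu, Yu and Lin~\cite{LWYL} improved its constant. We know of no stronger general bounds.

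Our main result proves Conjecture~\ref{conj} throughout the range of~\eqref{eq:BS} and for bipartite cages.

\begin{thm}\label{thm:main}
Let $k\ge3$ and $g\ge7$, and let $G$ be a $(k,g)$-cage.
\begin{enumerate}
\item[$(i)$] If $g$ is odd, then $\kappa(G)=k$.
\item[$(ii)$] If $G$ is bipartite, then $\kappa(G)=k$.
\item[$(iii)$] If $g$ is even, then $\kappa(G)>\sqrt k/3$.
\end{enumerate}
\end{thm}

Together with the known cases $g=4$ and $g=6$, part $(ii)$ shows that every bipartite cage is $k$-connected. It is an old conjecture that all cages of even girth are bipartite (see~\cite{EJ,Wo}), and that conjecture therefore implies Conjecture~\ref{conj} for all even $g$. Part $(iii)$ is unconditional and improves the bounds of~\cite{LBMM,LWYL} for large $k$. We do not prove Conjecture~\ref{conj} in full: our results do not decide it for $g=5$, or for non-bipartite cages of even girth $g\ge10$, should any exist.

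Our argument bears some resemblance to the treatment of vertex cuts by O and Sui~\cite{OS}. In their work on second eigenvalue thresholds for the vertex-connectivity of regular graphs, they regard the edges at a cut $S$ as a budget that the vertices of $S$ divide between the two sides, and they carry the division as a parameter through the whole argument. We track the share of one side at each cut vertex separately, and we work with path counts. Let $d_s$ be the share of the smaller side at $s\in S$, that is, the number of neighbors of $s$ in that side.

To contradict minimality, we take two copies of the smaller side and delete a small tree far from the cut in each. Every cut vertex then receives its missing edges from the former neighbors of the tree in the other copy. This kind of surgery is the standard method in the subject, and it underlies~\cite{BS,FHR,LBMM,LMB}. The new ingredient is that the share $d_s$ enters in two opposite ways. The vertex $s$ needs $k-d_s$ new neighbors and is offered $k-1$, so it may refuse $d_s-1$ of them. On the other hand, the girth allows at most $d_s$ paths of the critical length from $s$ to the center of the tree. A short cycle uses two such paths, and it can be destroyed by a refusal at either of two cut vertices. Hence about $d_s/2$ refusals at $s$ suffice, however the budget is divided.

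Section~\ref{sec:def} states three auxiliary results. In Section~\ref{sec:main} we describe the gluing and then apply it to each part of Theorem~\ref{thm:main}. The cases left open are discussed in Section~\ref{sec:remark}. Terminology not explained here follows West~\cite{W}.

\section{Definitions and Tools}\label{sec:def}

The only result on cages that the proof of Theorem~\ref{thm:main} needs is monotonicity in the girth.

\begin{thm}[\cite{ES,FHR}]\label{thm:mono}
If $k\ge3$ and $3\le g<g'$, then $f(k,g)<f(k,g')$. In particular, every $k$-regular graph of girth at least $g$ has at least $f(k,g)$ vertices.
\end{thm}

The next two lemmas are folklore, and we include their short proofs.

\begin{lem}\label{lem:orient}
Every graph has an orientation in which each vertex of degree $d$ has indegree at most $\lceil d/2\rceil$.
\end{lem}

\begin{proof}
Join a new vertex to all vertices of odd degree, orient each component along an Eulerian circuit, and remove the new vertex.
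\end{proof}

\begin{lem}\label{lem:forest}
Let $X_1$ and $X_2$ be disjoint nonempty sets, and let $\delta$ assign a positive integer to each element of $X_1\cup X_2$. If
\[
\sum_{x\in X_1}\delta(x)=\sum_{x\in X_2}\delta(x)<|X_1|+|X_2| ,
\]
then there is a forest with bipartition $X_1,X_2$ in which each vertex $x$ has degree $\delta(x)$.
\end{lem}

\begin{proof}
We use induction on the common sum $e$. If $\delta$ is identically $1$, take a perfect matching. Otherwise some $y$ has $\delta(y)\ge2$, and some $x$ has $\delta(x)=1$ because the average of $\delta$ is less than $2$. We may take $x$ and $y$ in different parts: if they lie in the same part, any vertex of the other part can replace one of them. Remove $x$ and decrease $\delta(y)$ by $1$. The part of $x$ stays nonempty since $e\ge2$. Apply the induction hypothesis, and attach $x$ to $y$ as a leaf.
\end{proof}

We also use without comment that two distinct paths with the same ends, of lengths $\ell$ and $\ell'$, together contain a cycle of length at most $\ell+\ell'$.

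\section{Main Results}\label{sec:main}

Throughout this section $k\ge3$, $g\ge7$, and $G$ is a $(k,g)$-cage with $t=\kappa(G)\le k-1$. By Theorem~\ref{thm:mono}, $G$ is connected, so $t\ge1$. Put
\[
m=\Bigl\lfloor\frac{g-1}{2}\Bigr\rfloor ,
\]
so that $m\ge3$ and $g\in\{2m+1,2m+2\}$. Choose a vertex cut $S$ of size $t$ and the vertex set $A$ of a component of $G-S$ so that $|A|$ is as small as possible. Then
\begin{equation}\label{eq:order}
f(k,g)=|V(G)|\ge2|A|+t .
\end{equation}
Let $H$ be the graph on $A\cup S$ formed by the edges of $G$ that have an end in $A$. We call the vertices of $S$ \emph{terminals}. In $H$ the terminals are pairwise non-adjacent, and every vertex of $A$ has degree $k$. Let $d_s$ be the degree in $H$ of the terminal $s$. A vertex $u$ is \emph{deep} if $\dist_H(u,S)\ge m$.

\subsection{The budget of a terminal}

Part $(iii)$ of the following lemma is a familiar fact about graphs of large girth with a small cut; see~\cite{FF}.

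\begin{lem}\label{lem:budget}
The graph $H$ is connected and has the following properties.
\begin{enumerate}
\item[$(i)$] Every terminal $s$ satisfies $2\le d_s\le k-1$.
\item[$(ii)$] A terminal $s$ is joined to any other vertex by at most one path of length at most $m$, and by at most $d_s$ paths of length at most $m+1$.
\item[$(iii)$] There is a deep vertex.
\item[$(iv)$] Let $u$ be deep and let $s\in S$. At most $d_s$ neighbors of $u$ are within distance $m$ of $s$. At most one neighbor of $u$ is within distance $m-1$ of $s$, and if there is one, then $\dist_H(s,u)=m$. In particular, $u$ has at least $k-t$ deep neighbors.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ As $S$ is a minimum cut, each terminal has a neighbor in every component of $G-S$. Hence $H$ is connected and $1\le d_s\le k-1$. Suppose that $x$ is the only neighbor of $s$ in $A$. Since $t<k$, the set $A\setminus\{x\}$ is nonempty. Then $(S\setminus\{s\})\cup\{x\}$ is a vertex cut of size $t$ that leaves a component inside $A\setminus\{x\}$, contrary to the choice of $A$.

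$(ii)$ Since $2m<g$, any two vertices are joined by at most one path of length at most $m$. Consequently, a path of length at most $m+1$ from $s$ to a given vertex is determined by its first edge.

$(iii)$ Choose $u\in A$ with $\rho=\dist_H(u,S)$ maximum, and suppose that $\rho\le m-1$. A shortest path from a neighbor of $u$ to $S$ has length at most $\rho$, so it avoids $u$. This gives $k$ distinct paths of length at most $m$ from $u$ to $S$. By $(ii)$ they end at distinct terminals, which is impossible because $t<k$.

$(iv)$ A path of length at most $m$ from $s$ to a neighbor $v$ of $u$ avoids $u$, because $u$ is deep. It therefore extends by the edge $vu$ to a path from $s$ to $u$. All the assertions now follow from $(ii)$.
\end{proof}

\subsection{Gluing two copies of the smaller side}

Let $T$ be a tree contained in $H[A]$, of diameter at most $3$, and of diameter at most $2$ if $g=7$. Since $g\ge7$, the tree $T$ is an induced subgraph of $H$, and no vertex outside $T$ has two neighbors in $T$. A \emph{port} is a vertex of $A\setminus V(T)$ that has a neighbor in $T$. For $x\in V(T)$, let $P(x)$ be the set of ports adjacent to $x$.

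A \emph{plan} consists of such a tree $T$ together with
\begin{itemize}
\item distinct vertices $w_s\in V(T)$, one for each $s\in S$;
\item a set $E_0$ of edges of $H$, each joining a port to a terminal;
\item two sets $Z_s^1,Z_s^2\subseteq P(w_s)$ for each $s\in S$.
\end{itemize}
Let $H_0$ be obtained from $H-V(T)$ by deleting the edges of $E_0$, and write $\deg_0$ and $\dist_0$ for degree and distance in $H_0$. The distance between different components is infinite. Put $\varphi(s)=w_s$ for a terminal $s$, and $\varphi(y)=x$ for a port $y\in P(x)$. For $x\in V(T)$, let $c(x)$ be the number of edges of $E_0$ that meet $P(x)$.

The plan is \emph{admissible} if the following conditions hold for all $s,s'\in S$, not necessarily distinct, and all $i\in\{1,2\}$.
\begin{enumerate}
\item[(P1)] $|Z_s^i|=k-\deg_0(s)$, and no edge of $E_0$ meets $Z_s^i$.
\item[(P2)] Either $c(w_s)=0$ or $c(w_s)<|P(w_s)|-|Z_s^i|$. Moreover, $c(x)=0$ for each $x\in V(T)$ that is not assigned to a terminal.
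\item[(P3)] $\dist_0(s,y)\ge\dist_T(\varphi(s),\varphi(y))$ whenever $y$ is a terminal or a port.
\item[(P4)] $\dist_0(s,Z_{s'}^i)\ge m-1$ and $\dist_0(s,Z_{s'}^1)+\dist_0(s',Z_s^2)\ge g-2$.
\end{enumerate}
The set $E_0$ will be nonempty only for $g\in\{7,9\}$, where terminals may lie very close to $T$.

\begin{prop}\label{prop:glue}
There is no admissible plan.
\end{prop}

\begin{proof}
Given an admissible plan, we construct a $k$-regular graph $G^*$ of girth at least $g$ by adding edges to two disjoint copies $H_0^1$ and $H_0^2$ of $H_0$. Since $|V(T)|\ge t$, its order is at most $2|A|$. This contradicts~\eqref{eq:order} and Theorem~\ref{thm:mono}.

For each $s\in S$ and $i\in\{1,2\}$, join the copy of $s$ in $H_0^{3-i}$ to all vertices of the copy of $Z_s^i$ in $H_0^i$. By (P1), the vertices involved now have degree $k$.

For $x\in V(T)$, put $R^i(x)=P(x)\setminus Z_s^i$ if $x=w_s$, and put $R^i(x)=P(x)$ if $x$ is not assigned to a terminal. Each $y\in R^i(x)$ still lacks $\delta(y)=k-\deg_0(y)\ge1$ edges. By (P1), we have $|R^1(x)|=|R^2(x)|$ and
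\[
\sum_{y\in R^i(x)}\delta(y)=|R^i(x)|+c(x).
\]
Add a forest with degrees $\delta$ whose two parts are the copy of $R^1(x)$ in $H_0^1$ and the copy of $R^2(x)$ in $H_0^2$. If $c(x)=0$, this is a perfect matching, and otherwise it exists by (P2) and Lemma~\ref{lem:forest}. The resulting graph $G^*$ is simple and $k$-regular.

The added edges form a forest $F$, and each of them joins the two copies. The map $\varphi$ is constant on every component of $F$. A component that contains a terminal is a star with that terminal as its center and with ports as its leaves.

Let $C$ be a cycle of $G^*$. If $C$ has no edge of $F$, then its length is at least $g$. Otherwise, for some $p\ge1$, it consists alternately of $p$ nontrivial paths in $F$, called \emph{links}, and $p$ nontrivial paths in $H_0^1\cup H_0^2$, called \emph{segments}. Their ends are ports or terminals, and each link has at most one terminal end. A segment $Q$ that joins two ports $y$ and $y'$ can be closed through $T$ to a cycle of $H$, so its length satisfies
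\begin{equation}\label{eq:pp}
|Q|\ge g-2-\dist_T(\varphi(y),\varphi(y')).
\end{equation}

\medskip
\noindent\emph{Case 1: $p=1$.} The ends of the link lie in the same copy. Hence the link has length at least $2$, and its ends are ports with the same value of $\varphi$. By~\eqref{eq:pp}, we get $|C|\ge(g-2)+2=g$.

\medskip
\noindent\emph{Case 2: $p\ge2$, and some segment $Q$ joins two ports $y$ and $y'$.} If $p\ge3$, then $|Q|\ge g-5$ and the rest of $C$ has at least five edges. So let $p=2$, and let $Q'$ be the other segment. If $Q'$ also joins two ports, then with $D$ the diameter of $T$ we have
\[
|C|\ge2(g-2-D)+2\ge g,
\]
because $g\ge2D+2$. Otherwise $Q'$ has a terminal end. The values of $\varphi$ at the ends of $Q'$ are $\varphi(y)$ and $\varphi(y')$, so $|Q'|\ge\dist_T(\varphi(y),\varphi(y'))$ by (P3). Adding~\eqref{eq:pp} and the two links gives $|C|\ge g$.

\medskip
\noindent\emph{Case 3: $p\ge2$, and every segment has a terminal end.} At most $p$ of the $2p$ ends are terminals. Hence every segment and every link has exactly one terminal end. Each link is then a single edge of a star, so $p$ is even, and each segment in $H_0^i$ runs from a terminal to one of the sets $Z_{s'}^i$. If $p\ge4$, then $|C|\ge4m\ge g$ by the first part of (P4). If $p=2$, then there are $s,s'\in S$ such that one segment runs in $H_0^1$ from $s$ to $Z_{s'}^1$ and the other runs in $H_0^2$ from $s'$ to $Z_s^2$. The second part of (P4) gives $|C|\ge g$.
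\end{proof}

\subsection{Sharing the refusals}

Suppose that $T$, the vertices $w_s$ and the set $E_0$ have been chosen. Suppose also that we have sets $Y_s\subseteq P(w_s)$, not met by any edge of $E_0$, such that
\begin{equation}\label{eq:Y}
\dist_0(s,Y_{s'})\ge m-1\qquad\text{for all }s,s'\in S .
\end{equation}
Write $s\to s'$ when equality holds in~\eqref{eq:Y}, and let $n_s$ be the number of terminals $s'$ with $s\to s'$. The case $s'=s$ is included.

\begin{lem}\label{lem:share}
Assume that every terminal $s$ satisfies
\begin{equation}\label{eq:spare}
|Y_s|-\bigl(k-\deg_0(s)\bigr)\ge\lceil n_s/2\rceil .
\end{equation}
Then there are sets $Z_s^1,Z_s^2\subseteq Y_s$ satisfying {\rm(P1)} such that, for all $s,s'\in S$, at least one of $\dist_0(s,Z_{s'}^1)$ and $\dist_0(s',Z_s^2)$ exceeds $m-1$.
\end{lem}

\begin{proof}
If $s\to s'$, then exactly one vertex $y(s,s')$ of $Y_{s'}$ has distance $m-1$ from $s$ in $H_0$. Indeed, two such vertices would give two paths of length $m$ from $s$ to $w_{s'}$ in $H$.

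Form a bipartite graph on $S\times\{1,2\}$ by joining $(s',1)$ to $(s,2)$ whenever both $s\to s'$ and $s'\to s$. The vertex $(s,i)$ has degree at most $n_s$. Orient this graph as in Lemma~\ref{lem:orient}. If the edge between $(s',1)$ and $(s,2)$ points to $(s',1)$, exclude $y(s,s')$ from $Z_{s'}^1$. If it points to $(s,2)$, exclude $y(s',s)$ from $Z_s^2$.

At most $\lceil n_s/2\rceil$ vertices are excluded from $Z_s^i$, so by~\eqref{eq:spare} we can choose $Z_s^i$ of size $k-\deg_0(s)$ among the other vertices of $Y_s$. If both distances in the statement were $m-1$, then $y(s,s')\in Z_{s'}^1$ and $y(s',s)\in Z_s^2$, and one of these memberships has been excluded.
\end{proof}

\subsection{Odd girth}

When $t$ is close to $k$, a deep vertex need not have $t$ deep neighbors. We therefore choose the center of $T$ by an averaging argument in which the terminal $s$ has weight $1/d_s$.

\begin{lem}\label{lem:center}
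There is a vertex $u\in A$ with $\dist_H(u,S)\ge m-1$ and
\begin{equation}\label{eq:weight}
\sum_{s\in S:\ \dist_H(s,u)\le m}\frac1{d_s}<1 .
\end{equation}
\end{lem}

\begin{proof}
Take a deep vertex, and add up the left side of~\eqref{eq:weight} over its $k$ neighbors $u$. By Lemma~\ref{lem:budget}$(iv)$, each terminal contributes at most $1$. The total is at most $t<k$, so one of these neighbors satisfies~\eqref{eq:weight}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(i)$]
Let $g=2m+1$, and suppose that $t\le k-1$. We construct an admissible plan, contradicting Proposition~\ref{prop:glue}.

Take $u$ as in Lemma~\ref{lem:center}. Since $m\ge3$, all neighbors of $u$ lie in $A$. A path in $H$ of length at most $m$ from a terminal to $u$ will be called \emph{short}; each terminal has at most one. For a neighbor $v$ of $u$, let $S_v$ be the set of terminals whose short path ends with the edge $vu$. These sets are disjoint. By~\eqref{eq:weight}, there is a neighbor $v^*$ of $u$ such that
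\begin{equation}\label{eq:half}
\sum_{s\in S_v}\frac1{d_s}<\frac12\qquad\text{for every neighbor }v\ne v^*\text{ of }u .
\end{equation}

For each $v\ne v^*$ with $S_v\ne\emptyset$, choose $s\in S_v$ with $d_s$ maximum and put $w_s=v$. Assign the remaining terminals to distinct unused neighbors of $u$ other than $v^*$, which is possible because $t\le k-1$. By~\eqref{eq:half},
\begin{equation}\label{eq:leader}
S_{w_s}\ne\emptyset\quad\Longrightarrow\quad s\in S_{w_s}\ \text{ and }\ d_s\ge2|S_{w_s}|+1 .
\end{equation}
Let $T$ be the star with center $u$ and leaves $w_s$. Let $E_0$ consist of all edges that join a terminal $s$ to a port in $P(w_{s'})$ for some $s'\ne s$.

Condition (P3) holds. The tree $T$ has diameter at most $2$, so (P3) could fail only for a neighbor $y$ of $s$ in $H_0$ with $\dist_T(w_s,\varphi(y))=2$. Such a $y$ would be a terminal or a port in some $P(w_{s'})$ with $s'\ne s$, and $s$ has no neighbor of either kind in $H_0$.

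Let $\ell_s=d_s-\deg_0(s)$ be the number of edges lost at $s$. A lost edge either joins $s$ to a leaf of $T$ or belongs to $E_0$. It is therefore the first edge of a path of length $2$ or $3$ from $s$ to $u$ through some $w_{s'}$, and this path is short because $m\ge3$. Hence $\ell_s\le1$. Moreover, if $\ell_s=1$, then $s\in S_v$ for some $v\ne v^*$, and so $d_s\ge3$ by~\eqref{eq:half}.

Let $Y_s$ be the set of neighbors of $w_s$ that differ from $u$ and do not immediately precede $w_s$ on the short path of a member of $S_{w_s}$. Then $|Y_s|\ge k-1-|S_{w_s}|$. By the previous paragraph, $Y_s$ contains no terminal and is met by no edge of $E_0$; in particular $Y_s\subseteq P(w_s)$. Also~\eqref{eq:Y} holds, since a path in $H_0$ of length at most $m-2$ from $s$ to $y\in Y_{s'}$ would extend to a short path ending in $y,w_{s'},u$.

Each relation $s\to s'$ gives a path of length $m+1$ from $s$ to $u$ that ends with the edge $w_{s'}u$. By Lemma~\ref{lem:budget}$(ii)$, we have $n_s\le d_s$, and $n_s\le d_s-1$ if $s$ has a short path. If that short path has length $2$, then $n_s=0$, because $2+(m+1)<g$.

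The left side of~\eqref{eq:spare} is at least
\[
\sigma_s=d_s-1-|S_{w_s}|-\ell_s .
\]
We check that $\sigma_s\ge\lceil n_s/2\rceil$ in each of four cases.
\begin{itemize}
\item If $S_{w_s}=\emptyset$ and $\ell_s=0$, then $\sigma_s=d_s-1\ge\lceil d_s/2\rceil$, since $d_s\ge2$.
\item If $S_{w_s}=\emptyset$ and $\ell_s=1$, then $n_s\le d_s-1$ and $d_s\ge3$, so $\sigma_s=d_s-2\ge\lceil(d_s-1)/2\rceil$.
\item If $S_{w_s}\ne\emptyset$ and $\ell_s=0$, then~\eqref{eq:leader} gives $n_s\le d_s-1$ and
\[
\sigma_s\ge d_s-1-\lfloor(d_s-1)/2\rfloor=\lceil(d_s-1)/2\rceil .
\]
\item If $S_{w_s}\ne\emptyset$ and $\ell_s=1$, then the short path of $s$ ends with $w_su$, so the lost edge is not in $E_0$ and must be $sw_s$. Thus $n_s=0$, while $\sigma_s\ge|S_{w_s}|-1\ge0$ by~\eqref{eq:leader}.
\end{itemize}
Lemma~\ref{lem:share} now provides sets $Z_s^i$ satisfying (P1). They satisfy (P4) as well, because $(m-1)+m=g-2$.

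Finally we verify (P2). By the definition of $E_0$, we have $c(u)=0$. Suppose that $c(w_s)>0$. Then $S_{w_s}$ contains a terminal other than $s$, so $|S_{w_s}|\ge2$ by~\eqref{eq:leader}. Let $j$ be the number of terminals adjacent to $w_s$. These $j$ terminals and the terminal ends of the $c(w_s)$ edges of $E_0$ at $P(w_s)$ are distinct members of $S_{w_s}$, and $s$ is among them only if $\ell_s=1$. Hence $j+c(w_s)\le|S_{w_s}|-1+\ell_s$. As $|P(w_s)|=k-1-j$ and $|Z_s^i|=k-d_s+\ell_s$, we obtain
\[
|P(w_s)|-|Z_s^i|-c(w_s)\ \ge\ d_s-|S_{w_s}|-2\ell_s\ \ge\ |S_{w_s}|-1\ \ge\ 1 .
\]
So the plan is admissible.
\end{proof}

\subsection{Even girth}

Now let $g=2m+2$. In both proofs below, all vertices of $T$ are deep and $E_0=\emptyset$. Then (P2) is automatic, no terminal has a neighbor in $T$, and
\begin{equation}\label{eq:deep}
\deg_0(s)=d_s,\qquad \dist_0(s,y)\ge m-1\ge2\qquad\text{for every terminal $s$ and every port $y$}.
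\end{equation}
Condition (P4) asks for two distances with sum at least $2m$. Thus the pair of values $m-1$ and $m$ must also be avoided. In a bipartite graph, parity does this for us.

\begin{proof}[Proof of Theorem~\ref{thm:main}$(ii)$]
Suppose that $G$ is bipartite and $t\le k-1$. By Lemma~\ref{lem:budget}$(iii)$ and $(iv)$, there are adjacent deep vertices $u_0$ and $u_1$. For $j\in\{0,1\}$, put
\[
S_j=\{s\in S:\ \dist_H(s,u_j)\equiv m+1\pmod2\}.
\]
These two sets are the intersections of $S$ with the two color classes of $H$. A terminal at distance $m$ from $u_j$ lies in $S_{1-j}$. By Lemma~\ref{lem:budget}$(iv)$, the number of deep neighbors of $u_j$ other than $u_{1-j}$ is therefore at least
\[
k-1-|S_{1-j}|\ge|S_j| .
\]
Assign the terminals $s\in S_j$ to distinct such neighbors $w_s$. Let $T$ be the tree formed by the edge $u_0u_1$ and the edges $u_jw_s$ for $s\in S_j$, and let $E_0=\emptyset$. The diameter of $T$ is at most $3$, and $|P(w_s)|=k-1$.

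If $s'\in S_j$, then every $y\in P(w_{s'})$ has the color of $u_j$. By~\eqref{eq:deep}, whenever the distance is finite we have
\begin{equation}\label{eq:parity}
\dist_0(s,y)\in
\begin{cases}
\{m-1,m+1,m+3,\dots\}&\text{if }s\in S_j,\\
\{m,m+2,m+4,\dots\}&\text{if }s\in S_{1-j}.
\end{cases}
\end{equation}

Distinct terminals are at distance at least $2$. So by~\eqref{eq:deep}, condition (P3) needs checking only when $\dist_T(w_s,\varphi(y))=3$. In that case $\varphi(y)=w_{s'}$, where $s$ and $s'$ have different colors. If $y=s'$, then every path from $s$ to $y$ has odd length greater than $1$. If $y$ is a port, then $\dist_0(s,y)\ge m\ge3$ by~\eqref{eq:parity}. Thus (P3) holds.

Put $Y_s=P(w_s)$. If $s\in S_j$ and $s\to s'$, then $s'\in S_j$ by~\eqref{eq:parity}, and we obtain a path of length $m+1$ from $s$ to $u_j$ that ends with $w_{s'}u_j$. Hence $n_s\le d_s$ by Lemma~\ref{lem:budget}$(ii)$. The left side of~\eqref{eq:spare} equals $d_s-1\ge\lceil d_s/2\rceil$, so Lemma~\ref{lem:share} gives sets $Z_s^i$ satisfying (P1).

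If $s$ and $s'$ have different colors, then both distances in the sum in (P4) are at least $m$. If they have the same color, then one distance is at least $m-1$ and the other is at least $m+1$, by Lemma~\ref{lem:share} and~\eqref{eq:parity}. In either case the sum is at least $2m=g-2$. The plan is admissible, which contradicts Proposition~\ref{prop:glue}.
\end{proof}

Without parity, we choose the vertices $w_s$ so that few of them are at distance $m$ from any given terminal. The choice uses the deletion method (see~\cite{AS}).

\begin{proof}[Proof of Theorem~\ref{thm:main}$(iii)$]
Suppose that $9t^2\le k$. Let $u$ be deep, and let $U$ be the set of its deep neighbors. For $s\in S$, put
\[
U_s=\{v\in U:\ \dist_H(s,v)=m\},\qquad r_s=\max\bigl\{0,\lceil d_s/t\rceil-2\bigr\}.
\]
By Lemma~\ref{lem:budget}$(iv)$, we have $|U|\ge k-t\ge8t^2$ and $|U_s|\le d_s\le t(r_s+2)$.

\medskip
\noindent\emph{Claim.} There is a set $W\subseteq U$ of size $t$ with $|W\cap U_s|\le r_s$ for every $s\in S$.

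\smallskip
\noindent\emph{Proof of the Claim.} Select each vertex of $U$ independently with probability $q=2t/|U|$. Then discard every selected vertex that lies in some $U_s$ containing more than $r_s$ selected vertices. Since $q|U_s|\le(r_s+2)/4$, the expected number of vertices discarded because of $s$ is at most
\[
q|U_s|\cdot\frac{(q|U_s|)^{r_s}}{r_s!}\le a_{r_s},\qquad\text{where}\quad a_r=\frac{(r+2)^{r+1}}{4^{r+1}\,r!}.
\]
Here $a_0=\frac12$, $a_1=\frac9{16}$ and $a_2=\frac12$. For $r\ge3$,
\[
\frac{a_r}{a_{r-1}}=\frac{r+1}{4r}\Bigl(1+\frac1{r+1}\Bigr)^{r+1}<\frac{3(r+1)}{4r}\le1 .
\]
Thus $a_r<1$ for all $r$, and the expected number of remaining vertices is at least $2t-t=t$. Take an outcome in which at least $t$ vertices remain, and let $W$ consist of $t$ of them. The Claim follows.

\medskip
Write $W=\{w_s:s\in S\}$, let $T$ be the star with center $u$ and leaf set $W$, and let $E_0=\emptyset$. Since $T$ has diameter at most $2$, condition (P3) follows from~\eqref{eq:deep} and the independence of $S$ in $H$.

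Call a terminal $s$ \emph{heavy} if $d_s>t$, and \emph{light} otherwise. We choose $Z_s=Z_s^1=Z_s^2$ as follows. Consider each ordered pair $(s,s')$ with $w_{s'}\in U_s$. For such a pair $r_s\ge1$, so $s$ is heavy.
\begin{itemize}
\item If $s'$ is heavy, exclude from $Z_{s'}$ every $y\in P(w_{s'})$ with $\dist_0(s,y)=m-1$. There is at most one, by Lemma~\ref{lem:budget}$(ii)$ applied to $s$ and $w_{s'}$.
\item If $s'$ is light, exclude from $Z_s$ every $y\in P(w_s)$ with $\dist_0(s',y)\le m$. There are at most $d_{s'}\le t$, by Lemma~\ref{lem:budget}$(ii)$ applied to $s'$ and $w_s$.
\end{itemize}
Nothing is excluded from $Z_s$ when $s$ is light. When $s$ is heavy, the first rule excludes at most $t$ vertices from $Z_s$ and the second at most $tr_s$, and
\[
t+tr_s=t\bigl(\lceil d_s/t\rceil-1\bigr)\le d_s-1 .
\]
As $|P(w_s)|=k-1$, we can choose $Z_s$ of size $k-d_s$ in both cases, and (P1) holds.

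The first part of (P4) follows from~\eqref{eq:deep}. If the second part fails, then, after interchanging $s$ and $s'$ if necessary, $\dist_0(s,Z_{s'})=m-1$ and $\dist_0(s',Z_s)\le m$. The equality gives $w_{s'}\in U_s$. But then the first rule forbids the equality if $s'$ is heavy, and the second rule forbids the inequality if $s'$ is light. Hence the plan is admissible, which contradicts Proposition~\ref{prop:glue}.
\end{proof}

\section{Concluding Remarks}\label{sec:remark}

By Theorem~\ref{thm:main} and~\cite{MBP}, a counterexample to Conjecture~\ref{conj} would have girth $5$, or it would be a non-bipartite cage of even girth at least $10$. Our method meets a different obstacle in each case.

For even girth, the obstacle is the pair of distances $m-1$ and $m$ in (P4), which produces cycles of length $g-1$. One of the two terminals involved can destroy these cycles by a single refusal, but the other may need many. The cost therefore cannot be halved as in Lemma~\ref{lem:share}, and a terminal with a small share $d_s$ may be unable to pay. The proof of Theorem~\ref{thm:main}$(ii)$ uses only that $H$ is bipartite, so in a counterexample the graph $H$ itself contains an odd cycle. A lower bound linear in $k$ for all even girths would be a natural next step.

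For $g=5$, two ports can be adjacent, and two added edges may then close a $4$-cycle with one edge from each copy. The unused ports can no longer be joined arbitrarily, and Proposition~\ref{prop:glue} would have to be supplemented by a graph packing argument.

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BS} C. Balbuena and J. Salas, A new bound for the connectivity of cages, \emph{Appl. Math. Lett.} 25 (2012).

\bibitem{DR} M. Daven and C. A. Rodger, $(k,g)$-cages are $3$-connected, \emph{Discrete Math.} 199 (1999).

\bibitem{ES} P. Erd\H{o}s and H. Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12 (1963).

\bibitem{EJ} G. Exoo and R. Jajcay, Dynamic cage survey, \emph{Electron. J. Combin.}, Dynamic Survey DS16.

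\bibitem{FF} J. F\`abrega and M. A. Fiol, Maximally connected digraphs, \emph{J. Graph Theory} 13 (1989).

\bibitem{FHR} H. L. Fu, K. C. Huang and C. A. Rodger, Connectivity of cages, \emph{J. Graph Theory} 24 (1997).

\bibitem{JM} T. Jiang and D. Mubayi, Connectivity and separating sets of cages, \emph{J. Graph Theory} 29 (1998).

\bibitem{LBMM} Y. Lin, C. Balbuena, X. Marcote and M. Miller, On the connectivity of $(k,g)$-cages of even girth, \emph{Discrete Math.} 308 (2008).

\bibitem{LMB} Y. Lin, M. Miller and C. Balbuena, Improved lower bound for the vertex connectivity of $(\delta;g)$-cages, \emph{Discrete Math.} 299 (2005).

\bibitem{LMR} Y. Lin, M. Miller and C. Rodger, All $(k;g)$-cages are $k$-edge-connected, \emph{J. Graph Theory} 48 (2005).

\bibitem{LWYL} H. Lu, Y. Wu, Q. Yu and Y. Lin, New improvements on connectivity of cages, \emph{Acta Math. Sin. (Engl. Ser.)} 27 (2011).

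\bibitem{MBP} X. Marcote, C. Balbuena and I. Pelayo, On the connectivity of cages with girth five, six and eight, \emph{Discrete Math.} 307 (2007).

\bibitem{OS} S. O and L. Sui, Second largest eigenvalue thresholds for the vertex-connectivity of regular graphs, arXiv:2610.33064 (2026).

\bibitem{WXW} P. Wang, B. Xu and J. Wang, A note on the edge-connectivity of cages, \emph{Electron. J. Combin.} 10 (2003).

\bibitem{W} D. B. West, \emph{Introduction to Graph Theory}, 2nd ed., Prentice Hall, 2001.

\bibitem{Wo} P. K. Wong, Cages---a survey, \emph{J. Graph Theory} 6 (1982).

\bibitem{XWW} B. Xu, P. Wang and J. Wang, On the connectivity of $(4,g)$-cages, \emph{Ars Combin.} 64 (2002).

\end{thebibliography}

\end{document}
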